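\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand\thepart{\Roman{part}}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
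\newcommand{\fT}{\mathfrak T}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\Ks}{K^{\mathrm{sst}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{The Stable Homotopy Type of Gieseker Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex projective manifold of dimension at least three. We use Hecke modifications to arrange moduli stacks of Gieseker-semistable sheaves of a fixed rank on $X$ into a tower along which the discriminant tends to infinity. We prove that the limit of this tower is the semi-topological $K$-theory of $X$. In particular, it depends neither on the polarisation, which may be any real ample class, nor on the rank. This is a higher-dimensional counterpart of Taubes' stable form of the Atiyah--Jones conjecture. We compute the stable homology for toric varieties and Grassmannians, and show that on a very general quintic threefold the limit is not attained at any finite stage.
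\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

On a projective surface, moduli spaces of sheaves forget the choices made in their construction once the second Chern class is large. A change of polarisation then alters them only along loci of high codimension \cite{Qin,MW}. Their topology also has a limit. Taubes \cite{Taubes} proved that moduli spaces of instantons approach a space of continuous maps as the charge grows, and the conjectures of Atiyah--Jones \cite{AJ} and Coskun--Woolf \cite{CW} predict that in each degree the limit is reached after finitely many steps.

In higher dimension one knows how the moduli spaces for different polarisations are connected to each other. Greb, Ross and Toma showed that they differ by finitely many Thaddeus-flips, first on threefolds \cite{GRT} and then in general \cite{GRT2}. However, such a flip may create or destroy an irreducible component. We will see that components are lost on every base of dimension at least three and Picard number at least two, and that this happens for arbitrarily large discriminant. The moduli spaces are also highly singular in general. So the codimension estimates used on surfaces are not available, and it is not clear what should be independent of the polarisation.

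In this paper we show that the stable homotopy type is, and we determine it.

\subsection*{Hecke modifications}
Let $X$ be a smooth complex projective variety of dimension $n\ge 3$, and let $\cO(1)$ be a very ample line bundle with class $H$. Given a torsion-free sheaf $E$ and a section $s=(e,f)$ of $(E\oplus\cO)(m)$, put
\[
E'=\coker\bigl(s\colon\cO(-m)\to E\oplus\cO\bigr).
\]
If $f\neq0$ has divisor $D$, there is an exact sequence $0\to E\to E'\to\cO_D\to0$, and we call $E'$ a \emph{Hecke modification} of $E$. It has the same rank as $E$. When $m$ is large, the space of sections for which $E'$ is stable is highly connected. Thus $E\mapsto E'$ defines a map between moduli stacks, up to homotopy and in a range of degrees.

Let $v\in H^*(X,\Q)$ be the Chern character of a class in $K_0(X)$ of rank $r\ge1$. Iterating the construction with integers $m_1,m_2,\dots$ leads to the Chern characters
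\begin{equation}\label{eq:vi}\tag{$\ast$}
v_i=v+\sum_{l=1}^i\bigl(1-e^{-m_lH}\bigr).
\end{equation}
They have rank $r$ and their discriminants tend to infinity. By twisting, one can also keep the first Chern class fixed (Remark~\ref{rmk:twist}).

\subsection*{The stable homotopy type}
For a real ample class $\omega$, let $\fM_\omega(v)$ be the stack of sheaves with Chern character $v$ that are Gieseker-semistable with respect to $\omega$, and let $|\fM_\omega(v)|$ be its homotopy type. Let $\Ks(X)$ be the semi-topological $K$-theory space of Friedlander and Walker \cite{FW}, and let $\Ks(X)_v$ be the union of its components with Chern character $v$. We write $\tau_{\le k}$ for the Postnikov truncation.

\begin{theorem*}[Stable homotopy type, Corollary~\ref{cor:homotopy} and Theorem~\ref{thm:gieseker}]
Let $0\ll m_1\ll m_2\ll\cdots$. For every real ample class $\omega$ and every $k$, Hecke modifications define maps $\tau_{\le k}|\fM_\omega(v_{i-1})|\to\tau_{\le k}|\fM_\omega(v_i)|$ for $i\gg0$, and
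\[
\hocolim_i\,\tau_{\le k}|\fM_\omega(v_i)|\;\simeq\;\tau_{\le k}\Ks(X)_v .
\]
In particular, $\varinjlim_i H_*(\fM_\omega(v_i),\Z)\cong H_*(\Ks(X)_v,\Z)$.
\end{theorem*}

One sequence $(m_i)$ serves all polarisations. The theorem also holds for slope-stable sheaves and, if $r\ge2$, for slope-stable reflexive sheaves. More precisely, one may impose Serre's condition $S_c$ for any $c\le\min(r,n-1)$, and for no larger $c$.

There is a parallel statement for algebraic families.

\begin{theorem*}[Algebraic families, Theorems~\ref{thm:main} and~\ref{thm:gieseker}]
Let $T$ be a smooth affine variety. The direct limit of the sets of $\A^1$-homotopy classes of morphisms $T\to\fM_\omega(v_i)$ is the set of classes in $K_0(X\times T)$ with fibrewise Chern character $v$.
\end{theorem*}

\subsection*{Variation of the polarisation}
Up to homotopy equivalence, the space $\Ks(X)_v$ depends only on $X$. The resulting identifications between different polarisations come from inclusions of stacks.

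\begin{theorem*}[Wall-crossing is stably trivial, Theorem~\ref{thm:gieseker}]
For any two real ample classes $\omega$ and $\omega'$, the open inclusions
\[
\fM_\omega(v_i)\;\supset\;\fM_\omega(v_i)\cap\fM_{\omega'}(v_i)\;\subset\;\fM_{\omega'}(v_i)
\]
induce isomorphisms on the direct limits of all homotopy and integral homology groups.
\end{theorem*}

Walls without rational points, as found by Schmitt \cite{Schmitt}, need no separate treatment.

\subsection*{Examples and limitations}
Suppose $X$ has a full exceptional collection of length $N$, as toric varieties and Grassmannians do. Then the limit is $BU^N$, and the stable Betti numbers have generating series $\prod_{j\ge1}(1-t^{2j})^{-N}$ (Corollary~\ref{cor:exceptional}).

Our theorems concern the direct limit. They do not say that the maps in the tower are eventually isomorphisms in a given degree, and in general this is false. On a very general quintic threefold the number of connected components of the moduli spaces tends to infinity along the tower (Corollary~\ref{cor:components}). So the direct analogue of the Atiyah--Jones conjecture fails in dimension three. We do not decide whether it holds for special bases such as $\mathbb P^3$, nor whether low-degree homology is independent of the polarisation at a finite stage.

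\subsection*{Method of proof}
The geometric input is Proposition~\ref{prop:generic}. It says that the quotient of any torsion-free sheaf of rank at least two by a very negative line bundle is slope-stable for many polarisations at once, outside a locus of arbitrarily high codimension. We prove this by restricting to many disjoint curves. The estimate takes place in the fibres of a vector bundle, so the singularities of the moduli stack play no role. The same construction lowers the rank of a family by one without losing homotopical information. This lets us move families and homotopies from large rank, where they are governed by $K$-theory, down to rank $r$.

\subsection*{Comparison with other works}
Lowering the rank by a general section goes back to Serre and Bourbaki, and the version that preserves $S_c$ is due to Bruns \cite{Bruns}. Our Hecke modifications are elementary transformations in the sense of Maruyama \cite{Maruyama}, who used such transformations to construct bundles. In rank one they are closely related to the double links of Lazarsfeld--Rao \cite{LR}.

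Spaces of algebraic objects often become simple after stabilisation. The model for this is Lawson's work on algebraic cycles \cite{Lawson}. Friedlander--Walker \cite{FW} build $\Ks(X)$ from vector bundles of unbounded rank. Blanc \cite{Blanc} identified it with the homotopy type of the stack of all perfect complexes, whose homology was studied by Gross \cite{Gross}. Hoyois--Jelisiejew--Nardin--Totaro--Yakerson \cite{HJNTY} showed that Hilbert schemes of points of $\A^\infty$ converge to $K$-theory. Proposition~\ref{prop:K} follows the arguments of \cite{Blanc,HJNTY}. What we add is that the rank can be kept fixed and stability imposed. For recent descriptions of individual moduli spaces on $\mathbb P^3$, see \cite{ABJR,AJO}.

\part{Hecke Modifications}

\section{Preliminaries}

Throughout, $X$ is a smooth connected complex projective variety of dimension $n\ge3$, and $\cO(1)$ is very ample with class $H$. All sheaves are coherent, and we refer to \cite{HL} for the basic facts on stability. The phrase ``for $0\ll m_1\ll m_2\ll\cdots$'' means that each $m_i$ must exceed a bound depending on the fixed data and on $m_1,\dots,m_{i-1}$.

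We fix an integer $c$ with $1\le c\le n-1$. Let $\fT$ be the stack of sheaves $F$ on $X$ such that
\[
\depth F_x\ge\min(c,\dim\cO_{X,x})\qquad\text{for all scheme points }x\in X.
\]
The zero sheaf is allowed. For $c=1$ these are the torsion-free sheaves, and for $c=2$ the reflexive ones. The stack $\fT$ is open in the stack of coherent sheaves, and any bounded set of its members lies in an open substack of finite type. It is closed under extensions, and it contains the kernel of any surjection from a vector bundle onto one of its members. By the Auslander--Buchsbaum formula, every member is locally free outside a closed subset of codimension greater than $c$.

For an open substack $\fB\subset\fT$, we write $\fB(w)$ for the part with Chern character $w$, and $\fB^+$ for the part of rank greater than $c$. Both are open and closed in $\fB$.

\begin{definition}
Let $\Gamma$ be a finite non-empty set of very ample line bundles. A torsion-free sheaf is \emph{$\Gamma$-stable} if it is slope-stable with respect to every member of $\Gamma$.

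Let $F\in\fT$. A section $s\colon\cO(-m)\to F$ is \emph{regular} if it is injective and its cokernel lies in $\fT$. It is \emph{$\Gamma$-regular} if the cokernel is also $\Gamma$-stable.
\end{definition}

In a flat family, a fibrewise injective section has flat cokernel. Hence both conditions are open in families.

\begin{lemma}\label{lem:regular}
Let $F\in\fT$, and let $U$ be the locus where $F$ is locally free. If the zero locus of $s|_U$ has codimension greater than $c$, then $s$ is regular.
\end{lemma}

\begin{proof}
The section is non-zero at the generic point, so it is injective. Let $E$ be its cokernel. If $\dim\cO_{X,x}\le c$, then $x\in U$ and $s(x)\ne0$, so $E_x$ is free. Otherwise $\depth E_x\ge\min(\depth F_x,\dim\cO_{X,x}-1)\ge c$.
\end{proof}

\section{Quotients by general sections}

We begin with curves.

\begin{lemma}\label{lem:curve}
Let $V$ be a vector bundle of rank $\rho\ge2$ on a smooth projective curve $C$ of genus $g\ge2$. Let $M$ be a line bundle with
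\[
\frac{\deg V+\deg M}{\rho-1}>\mu_{\max}(V)+2g-1.
\]
Then a general section $M^{-1}\to V$ vanishes nowhere and has stable cokernel.
\end{lemma}

\begin{proof}
The conclusion is an open condition, so one such section suffices. Since $g\ge2$, there is a stable bundle $W$ of rank $\rho-1$ with $\det W\cong\det V\otimes M$. For $x\in C$, the space $H^1(V^\vee\otimes W(-x))$ is dual to $\Hom(W,V\otimes K_C(x))$, which vanishes by the assumption on slopes. Hence $V^\vee\otimes W$ is globally generated. Non-surjective linear maps $\C^\rho\to\C^{\rho-1}$ have codimension two, so a general map $V\to W$ is surjective. Its kernel is $\det V\otimes(\det W)^{-1}\cong M^{-1}$.
\end{proof}

\begin{proposition}[General quotients are stable]\label{prop:generic}
Let $\fB\subset\fT^+$ be an open substack of finite type, and fix $\Gamma$ and an integer $N$. For $m\gg0$, every $F\in\fB$ has the following properties.
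\begin{enumerate}
\item The higher cohomology of $F(m)$ vanishes.
\item The sections that are not $\Gamma$-regular have codimension at least $N$ in $H^0(F(m))$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first property follows from boundedness. We prove the second in two steps.

\emph{Step 1: regularity.} Choose $m_0$ such that $F(m_0)$ is globally generated for all $F\in\fB$, and put $d=m-m_0$. Fix $F\in\fB$, of rank $\rho\ge c+1$. Its locally free locus is covered by finitely many open sets $U$, on each of which some sections $e_1,\dots,e_\rho\in H^0(F(m_0))$ form a frame. Let $B\subset H^0(F(m))$ be the constructible set of sections whose zero locus in $U$ has dimension at least $n-c$. By Lemma~\ref{lem:regular}, it suffices to show that $B$ has codimension at least $d+1$.

Consider the surjective linear map
\[
H^0(F(m))\times H^0(\cO(d))^{c+1}\to H^0(F(m)),\qquad (s_0,f_1,\dots,f_{c+1})\mapsto s_0+\sum_{j=1}^{c+1} f_je_j .
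\]
It is enough to bound the codimension of the preimage of $B$ for each fixed $s_0$. On $U$, write $s_0=\sum s_0^je_j$. Let $Z_j\subset U$ be the common zero locus of $s_0^1+f_1,\dots,s_0^j+f_j$, with $Z_0=U$.

If $(s_0,f)$ maps to $B$, then $\dim Z_{c+1}\ge n-c$. Let $j\le c+1$ be the first index with $\dim Z_j>n-j$. Then $s_0^j+f_j$ vanishes on an irreducible component $Y$ of $Z_{j-1}$ of dimension $n-j+1\ge n-c\ge1$. For fixed $f_1,\dots,f_{j-1}$ there are finitely many such $Y$. Each imposes at least $d+1$ affine linear conditions on $f_j$, because $\cO(d)$ separates any $d+1$ points. This proves the bound.

\emph{Step 2: stability.} Choose a scheme $S$ of finite type with a surjection onto $\fB$. By quasi-compactness, it suffices to find a bound on $m$ that is valid on a Zariski neighbourhood of a given closed point of $S$. Let $F_0$ be the sheaf at that point.

For each $L\in\Gamma$, choose $N$ smooth curves of genus at least two, each a complete intersection of $n-1$ members of a multiple of $|L|$. A general such curve avoids any given closed subset of codimension two. As $n\ge3$, we may therefore take all these curves to be pairwise disjoint and contained in the locally free locus of $F_0$. After shrinking $S$, every sheaf $F$ in the family is locally free along them.

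The restrictions $F|_C$ form bounded families. So for $m\gg0$, Lemma~\ref{lem:curve} applies to all of them with $M=\cO_C(m)$, and the restriction map
\begin{equation}\label{eq:restriction}
H^0(F(m))\to\bigoplus\nolimits_C H^0(F(m)|_C)
\end{equation}
is surjective. Let $B_C\subsetneq H^0(F(m)|_C)$ be the closed set of sections that vanish somewhere or whose cokernel is not stable.

Let $s$ be a regular section with cokernel $E$. Suppose that $s|_C\notin B_C$ for one of the curves $C$ chosen for $L$. Then $E$ is locally free along $C$ and $E|_C$ is stable. By openness, the same holds for a general complete intersection curve $C'$ of the same type. Given a saturated subsheaf $0\ne G\subsetneq E$, we may choose $C'$ in the locally free locus of $E/G$. Then $G|_{C'}$ is a subbundle of $E|_{C'}$, and so $\mu_L(G)<\mu_L(E)$. Thus $E$ is slope-stable with respect to $L$.

Consequently, if $E$ is not $\Gamma$-stable, there is an $L\in\Gamma$ such that $s|_C\in B_C$ for all $N$ curves chosen for $L$. By the surjectivity of \eqref{eq:restriction}, this condition has codimension at least $N$.
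\end{proof}

For $\fB$ and $m$ as in the proposition, let $\fP_m(\fB)$ be the stack of pairs $(F,s)$ with $F\in\fB$ and $s\colon\cO(-m)\to F$ regular. Let $\fP^\Gamma_m(\fB)$ be the open substack where $s$ is $\Gamma$-regular. Both are open in a vector bundle over $\fB$, with complement of codimension at least $N$ in every fibre. They carry morphisms
\[
\fB\xleftarrow{\ p\ }\fP_m(\fB)\xrightarrow{\ q\ }\fT,\qquad p(F,s)=F,\quad q(F,s)=\coker s.
\]

\part{The Limit of the Moduli Stacks}

\section{Homotopy classes and $K$-theory}

\subsection{Topological realisation}
The functor $T\mapsto T(\C)$ on affine schemes of finite type extends, by homotopy colimits, to a functor $\fY\mapsto|\fY|$ on presheaves of spaces. We use the following properties, for which we refer to \cite[Sect.~3]{Blanc}. The functor commutes with homotopy colimits and finite products. It turns $\A^1$-homotopies into homotopies. It sends a quotient stack $[Y/G]$ to the Borel construction of the action of $G(\C)$ on $Y(\C)$.

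Semi-topological $K$-theory is the realisation of the presheaf of algebraic $K$-theory spaces,
\[
\Ks(X)=|\,T\mapsto K(X\times T)\,|.
\]
This agrees with the definition of Friedlander--Walker by \cite{AH}. It is an infinite loop space, $\pi_0\Ks(X)$ is $K_0(X)$ modulo algebraic equivalence, and $\Ks(\operatorname{Spec}\C)\simeq\Z\times BU$ \cite{FW}.

\subsection{Test functors}
The next definition lets us treat continuous and algebraic families together.

\begin{definition}
A \emph{test functor of dimension $d$} is one of the following set-valued functors $\Phi$ on algebraic stacks. Each comes with an abelian group $K_\Phi$.
\begin{enumerate}
\item[(T)] Let $P$ be a finite CW complex of dimension $d$. Put $\Phi(\fY)=[P,|\fY|]$, the set of free homotopy classes, and $K_\Phi=[P,\Ks(X)]$.
\item[(A)] Let $T$ be a smooth affine variety of dimension $d$. Let $\Phi(\fY)$ be the set of isomorphism classes of morphisms $T\to\fY$, modulo the equivalence relation generated by morphisms $T\times\A^1\to\fY$. Put $K_\Phi=K_0(X\times T)$.
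\end{enumerate}
\end{definition}

Test functors commute with increasing unions of open substacks. Direct sum makes $\Phi(\fT)$ a commutative monoid, and there is a natural homomorphism $\Phi(\fT)\to K_\Phi$, written $f\mapsto[f]$. In case (A) it is well defined because $K_0$ is $\A^1$-invariant on smooth varieties. We identify a sheaf on $X$ with the corresponding constant family. Let $K_\Phi(v)\subset K_\Phi$ be the set of classes with Chern character $v$ at every point of $P$ or $T$.

\begin{lemma}\label{lem:connected}
Let $\fB\subset\fT$ be open of finite type. Let $\fP$ be an open substack of a vector bundle over $\fB$ whose complement has codimension at least $d+2$ in every fibre. Then $|\fP|\to|\fB|$ is $(2d+3)$-connected, and $\Phi(\fP)\to\Phi(\fB)$ is bijective for every test functor of dimension at most $d$.
\end{lemma}

\begin{proof}
The stack $\fB$ is a finite disjoint union of quotient stacks $[B/GL_l]$. By the fibre sequences of the Borel constructions, it suffices to prove the first claim after base change to $B$. On complex points, the projection is then the restriction of a fibre bundle to an open subset, so it is a Serre microfibration. Its fibres are complements of algebraic subsets of codimension at least $d+2$ in vector spaces, so they are $(2d+2)$-connected. A Serre microfibration with $k$-connected fibres is $(k+1)$-connected \cite[Prop.~2.6]{GRW}. This proves the first claim, and the second in case (T).

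In case (A), let $S$ be an affine variety of dimension at most $d+1$ mapping to $\fB$. We show that a lift to $\fP$ over a closed subscheme $D\subset S$ extends to $S$. Let $V$ be the pulled-back vector bundle and $Z\subset V$ the closed set to be avoided. Extend the given lift to a section $\sigma$ of $V$, and choose a finite-dimensional space $W$ of sections generating $I_DV$. The set of $(w,x)\in W\times(S\setminus D)$ with $\sigma(x)+w(x)\in Z$ has dimension at most $\dim W+(d+1)-(d+2)$. Hence $\sigma+w$ avoids $Z$ for general $w$. Taking $(S,D)=(T,\emptyset)$ gives surjectivity, and taking $(T\times\A^1,T\times\{0,1\})$ gives injectivity.
\end{proof}

\subsection{Group completion}
We will use the Rees construction. A filtration $F_1\subset\dots\subset F_l=F$ whose graded pieces are flat families in $\fT$ gives the filtered family $\sum_j t^jF_j[t]$ over $\A^1$. Its fibre at $1$ is $F$, its fibre at $0$ is the associated graded sheaf, and it is functorial. In particular, an exact sequence $0\to F'\to F\to F''\to0$ of families in $\fT$ gives $F=F'\oplus F''$ in $\Phi(\fT)$.

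\begin{proposition}[$K$-theory as a localisation]\label{prop:K}
Let $\Phi$ be a test functor.
\begin{enumerate}
\item Every element of $K_\Phi$ has the form $[f]-b[\cO]$ with $f\in\Phi(\fT)$ and $b\ge0$.
\item If $[f]=[f']$, then $f\oplus\cO^b=f'\oplus\cO^b$ in $\Phi(\fT)$ for some $b\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For an affine scheme $T$ of finite type, let $\cE(T)$ be the exact category of $T$-flat sheaves on $X\times T$ with fibres in $\fT$. Every $F\in\cE(T)$ is a quotient of some $\cO(-l)^a$ with $l>0$, and the kernel lies in $\cE(T)$. Since $X$ is smooth, the $n$-th syzygy of $F$ is locally free. Quillen's resolution theorem \cite[Sect.~4]{Quillen} therefore gives
\begin{equation}\label{eq:resolution}
K(X\times T)\simeq K(\cE(T)).
\end{equation}
Moreover, $\cO(-l)$ is a subbundle of $\cO^{n+1}$. By the Rees construction, $F$ is thus a direct summand of a trivial bundle up to $\A^1$-homotopy.

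In case (A), it follows that the monoid obtained from $\Phi(\fT)$ by inverting $\cO$ is a group. Exact sequences split in this group, so it receives a map from $K_0(\cE(T))$. By \eqref{eq:resolution} this map is inverse to the natural map to $K_0(X\times T)$, which proves both claims.

In case (T), we first show that $|\fT|\to\Ks(X)$ is a group completion. Split filtrations define a map from the bar construction of $(\fT,\oplus)$ to Waldhausen's construction $iS_\bullet\cE$ \cite[Sect.~1.8]{Waldhausen}. In degree $l$ it is the map $\fT^l\to iS_l\cE$. By the Rees construction this is an $\A^1$-homotopy equivalence, with inverse given by the graded pieces. Now apply the realisation and use \eqref{eq:resolution}. We find that $B|\fT|\to B\Ks(X)$ is an equivalence, as required.

By the first paragraph, inverting $\cO$ makes $\pi_0|\fT|$ a group. The cyclic permutation of $\cO^3$ defines a trivial loop in $|\fT|$, since it lies in the connected group $GL_3(\C)$. Under these two conditions, the group completion of an $E_\infty$-monoid is the mapping telescope
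\[
\hocolim\bigl(|\fT|\xrightarrow{\oplus\cO}|\fT|\xrightarrow{\oplus\cO}\cdots\bigr),
\]
see \cite[Prop.~5.1]{BEHKSY}. As $P$ is finite, both claims follow.
\end{proof}

\section{The Hecke tower}\label{sec:tower}

Fix the Chern character $v$ of a class in $K_0(X)$ of rank $r\ge c$.

\subsection{Choice of the integers $m_i$}
We fix three exhaustions:
\begin{itemize}
\item open substacks of finite type $\fE_1\subset\fE_2\subset\cdots$ with union $\fT$;
\item finite non-empty sets $\Gamma_1\subset\Gamma_2\subset\cdots$ of very ample line bundles, whose union meets every very ample numerical class;
\item compact sets $\Omega_1\subset\Omega_2\subset\cdots$ whose interiors cover the real ample cone $\Amp(X)_\R$.
\end{itemize}
We now construct integers $m_i$ and open substacks $\fA_i\subset\fT$ of finite type. Let $\fA_0$ be any such substack containing $0$ and $\cO$. Whenever $\fA_i$ has been defined, choose open substacks of finite type
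\[
\fA_i=\fA_i^1\subset\fA_i^2\subset\cdots\qquad\text{with}\qquad\fA_i^a\oplus\fA_i^b\subset\fA_i^{a+b},
\]
and put
\[
b_i=(c+2)(i+1),\qquad\fD_i=\fA_i^{b_i}.
\]
Given $\fD_{i-1}$, we impose a single condition on $m_i$.

\medskip
\noindent(C) \emph{The integer $m_i$ is so large that Proposition~\ref{prop:generic} holds for $\fD_{i-1}^+$, $\Gamma_i$ and $N=i+2$.}
\medskip

Define $v_i$ by \eqref{eq:vi}, and let $\fS_i\subset\fT(v_i)$ be the open substack of $\Gamma_i$-stable sheaves. Then choose $\fA_i$ so that it contains
\begin{enumerate}
\item $\fD_{i-1}$, $\fE_i$ and $\fS_i$;
\item the image of $q\colon\fP_{m_i}(\fD_{i-1}^+)\to\fT$;
\item all sheaves in $\fT(v_i)$ that are slope-semistable for some class in $\Omega_i$.
\end{enumerate}
These sets are bounded. For (3) this is \cite[Thm.~6.8]{GRT}, whose proof uses only the numerical Chern classes. The $\fA_i$ increase and exhaust $\fT$.

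We put $\delta_i=[\cO]-[\cO(-m_i)]$. We also fix a regular section $s_i\colon\cO(-m_i)\to\cO^{c+1}$ and let $R_i$ be its cokernel. Then $R_i\in\fA_i$ and
\begin{equation}\label{eq:R}
[R_i]=c[\cO]+\delta_i.
\end{equation}

\subsection{The transition maps}
Let $\Phi$ be a test functor of dimension at most $i$. By (C) and Lemma~\ref{lem:connected}, the map $p$ induces bijections
\[
\Phi(\fP_{m_i}^{\Gamma_i}(\fB))\cong\Phi(\fP_{m_i}(\fB))\cong\Phi(\fB)
\]
for every open $\fB\subset\fD_{i-1}^+$. We may therefore define
\[
Q_i=q_*p_*^{-1}\colon\Phi(\fD_{i-1}^+)\to\Phi(\fA_i).
\]
This map lowers the rank by one, and the Rees construction gives
\begin{equation}\label{eq:classQ}
[Q_if]=[f]-[\cO(-m_i)].
\end{equation}

\begin{definition}
The \emph{Hecke map} is
\[
h_i\colon\Phi(\fA_{i-1}(v_{i-1}))\to\Phi(\fA_i(v_i)),\qquad h_i(g)=Q_i(g\oplus\cO).
\]
\end{definition}

Using $\Gamma_i$-regular sections in place of regular ones, we obtain a canonical factorisation of $h_i$ as
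\begin{equation}\label{eq:factor}
\Phi(\fA_{i-1}(v_{i-1}))\to\Phi(\fS_i)\to\Phi(\fA_i(v_i)).
\end{equation}

\begin{lemma}\label{lem:relations}
Let $g\in\Phi(\fA_{i-1}(v_{i-1}))$.
\begin{enumerate}
\item For $1\le a<b_{i-1}$, we have $Q_i(g\oplus\cO^a)=h_i(g)\oplus\cO^{a-1}$ in $\Phi(\fA_i^a)$.
\item We have $h_i(g)\oplus\cO^c=g\oplus R_i$ in $\Phi(\fA_i^{c+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\fB=(\fA_{i-1}^2)^+$, and lift $g\oplus\cO$ to $\tilde g\in\Phi(\fP_{m_i}(\fB))$. Then $q_*\tilde g=h_i(g)$. Since $a+1\le b_{i-1}$, there is a morphism
\[
\fP_{m_i}(\fB)\to\fP_{m_i}(\fD_{i-1}^+),\qquad(F,s)\mapsto(F\oplus\cO^{a-1},(s,0)).
\]
It sends $\tilde g$ to a lift of $g\oplus\cO^a$, and it adds $\cO^{a-1}$ to the cokernel. This proves (1).

The morphism $E\mapsto(E\oplus\cO^{c+1},(0,s_i))$ gives a lift of $g\oplus\cO^{c+1}$ with cokernel $g\oplus R_i$. Hence $Q_i(g\oplus\cO^{c+1})=g\oplus R_i$. Comparing with (1) for $a=c+1$ proves (2).
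\end{proof}

\section{Identification of the limit}

\begin{definition}
A sequence of open substacks $\fM_i\subset\fT(v_i)$ is \emph{admissible} if $\fS_i\subset\fM_i\subset\fA_i(v_i)$ for all $i\gg0$.
\end{definition}

For an admissible sequence, \eqref{eq:factor} gives Hecke maps $\Phi(\fM_{i-1})\to\Phi(\fS_i)\to\Phi(\fM_i)$ for $i\gg0$. By \eqref{eq:classQ} they are compatible with the maps
\[
\kappa_i\colon\Phi(\fM_i)\to K_\Phi(v),\qquad\kappa_i(g)=[g]-\delta_1-\dots-\delta_i .
\]

\begin{theorem}[The limit is $K$-theory]\label{thm:main}
For every admissible sequence and every test functor, the maps $\kappa_i$ induce a bijection
\[
\varinjlim_i\Phi(\fM_i)\xrightarrow{\ \sim\ }K_\Phi(v).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:factor}, the direct systems $\Phi(\fM_i)$ and $\Phi(\fA_i(v_i))$ are interleaved, so they have the same limit. We may thus assume $\fM_i=\fA_i(v_i)$. Let $d$ be the dimension of $\Phi$.

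\emph{Surjectivity.} Let $\kappa\in K_\Phi(v)$. By Proposition~\ref{prop:K}, there are $f\in\Phi(\fT)$ and $b\ge0$ with $[f]=\kappa+b[\cO]$. Choose $j>d$ such that $f$ comes from $\Phi(\fA_j)$, and put
\[
f'=f\oplus R_1\oplus\dots\oplus R_j\in\Phi(\fD_j),\qquad a=b+cj.
\]
Then $f'$ has rank $r+a$, and \eqref{eq:R} gives $[f']=\kappa+a[\cO]+\delta_1+\dots+\delta_j$. Since $\fA_l\subset\fD_l$ for all $l$ and $r\ge c$, we can apply $Q_{j+1},\dots,Q_{j+a}$ in turn. The result is an element $g\in\Phi(\fA_{j+a})$, and \eqref{eq:classQ} gives
\[
[g]=\kappa+\delta_1+\dots+\delta_{j+a}.
\]
So $g$ has Chern character $v_{j+a}$, and $\kappa_{j+a}(g)=\kappa$.

\emph{Injectivity.} Let $i\ge d$, and let $g,g'\in\Phi(\fA_i(v_i))$ satisfy $[g]=[g']$. Write $g_l$ and $g'_l$ for their images at stage $l\ge i$. By Proposition~\ref{prop:K}, we have $g\oplus\cO^b=g'\oplus\cO^b$ in $\Phi(\fT)$ for some $b$. Choose $j>\max(i,b)$ such that $\fA_i^{b+1}\subset\fA_j$ and this equality already holds in $\Phi(\fA_j)$. Put
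\[
a=b+c(j-i),\qquad\text{so that}\qquad 1\le a\le(c+1)j<b_j .
\]

We first carry the equality from stage $i$ to stage $j$. For $i\le l\le j$, consider
\[
x_l=g_l\oplus\cO^{\,b+c(l-i)}\oplus R_{l+1}\oplus\dots\oplus R_j\;\in\;\Phi(\fA_j^{a+1}),
\]
and define $x'_l$ in the same way from $g'$. By the choice of $j$, we have $x_i=x_i'$. For $i<l\le j$, Lemma~\ref{lem:relations}(2) gives $g_l\oplus\cO^c=g_{l-1}\oplus R_l$ in $\Phi(\fA_j^{c+1})$. The remaining summands of $x_l$ lie in $\fA_j$, and their number is
\[
b+c(l-1-i)+(j-l)\le a-c.
\]
Adding them shows that $x_l=x_{l-1}$, and likewise $x_l'=x_{l-1}'$. Hence $x_j=x'_j$. As $a+1\le b_j$, this gives
\begin{equation}\label{eq:stagej}
g_j\oplus\cO^a=g'_j\oplus\cO^a\qquad\text{in }\Phi(\fD_j^+).
\end{equation}

We now remove the trivial summands. Apply $Q_{j+1}$ to \eqref{eq:stagej}. By Lemma~\ref{lem:relations}(1),
\[
g_{j+1}\oplus\cO^{a-1}=g'_{j+1}\oplus\cO^{a-1}\qquad\text{in }\Phi(\fA_{j+1}^a).
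\]
If $a>1$, this implies \eqref{eq:stagej} with $(j,a)$ replaced by $(j+1,a-1)$, and we repeat the step. After $a$ steps we obtain $g_{j+a}=g'_{j+a}$ in $\Phi(\fA_{j+a})$. Since $\fA_{j+a}(v_{j+a})$ is open and closed in $\fA_{j+a}$, the elements $g$ and $g'$ agree in the limit.
\end{proof}

For $i\ge k$, Lemma~\ref{lem:connected} shows that the projection $p$ used to define $h_i$ induces an equivalence on $\tau_{\le k}$. So the Hecke maps also exist as maps $\tau_{\le k}|\fM_{i-1}|\to\tau_{\le k}|\fM_i|$ for $i\gg0$.

\begin{corollary}[Stable homotopy type]\label{cor:homotopy}
For every admissible sequence and every $k$,
\[
\hocolim_i\,\tau_{\le k}|\fM_i|\simeq\tau_{\le k}\Ks(X)_v\qquad\text{and}\qquad\varinjlim_iH_k(\fM_i,\Z)\cong H_k(\Ks(X)_v,\Z).
\]
\end{corollary}

\begin{proof}
Let $Y$ be the homotopy colimit and $K=\tau_{\le k}\Ks(X)_v$. The natural maps $|\fM_i|\to\Ks(X)$, translated by $-\delta_1-\dots-\delta_i$, commute with the Hecke maps up to the Rees homotopies. They therefore define a map $Y\to K$. Truncation does not change homotopy classes of maps from complexes of dimension at most $k$. So by Theorem~\ref{thm:main}, the map $Y\to K$ is bijective on $\pi_0$ and on free homotopy classes of maps from $S^j$ for $j\le k$.

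A based sphere that is freely null-homotopic is null-homotopic, so the map is injective on $\pi_j$. The components of $K$ are simple spaces, so based and free homotopy classes of spheres in them agree. Hence the map is also surjective on $\pi_j$, and it is a weak equivalence. The second statement follows because $\tau_{\le k}$ does not change $H_k$.
\end{proof}

\begin{remark}[The range of $c$ is sharp]
Suppose $c\ge n$ or $c>r$. Then every rank $r$ sheaf satisfying our depth condition is locally free; in the second case this is the syzygy theorem of Evans--Griffith \cite{EG}. The restriction of any family to a point of $X$ then has $c_{r+1}=0$. But $\Ks(X)$ contains $\Z\times BU$ as a retract, and $c_{r+1}$ is non-zero on $\pi_{2r+2}BU$. So surjectivity fails for $P=S^{2r+2}$, whatever Chern classes are used.
\end{remark}

\part{Applications}

\section{Variation of Gieseker moduli spaces}

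For $\omega\in\Amp(X)_\R$, Gieseker-semistability is defined using the polynomial $\int_X\ch(E)e^{t\omega}\operatorname{td}(X)$, as in \cite[Sect.~11]{GRT}. Let $\fM_\omega(w)\subset\fT(w)$ be the substack of semistable sheaves. For $c=1$ this is the whole Gieseker moduli stack, and for $c=2$ it is the reflexive locus.

\begin{theorem}[Wall-crossing is stably trivial]\label{thm:gieseker}
Let $(m_i)$ be chosen as in Section~\ref{sec:tower}, and let $\omega$ and $\omega'$ be real ample classes.
\begin{enumerate}
\item The sequence $\fM_\omega(v_i)$ is admissible, so Theorem~\ref{thm:main} and Corollary~\ref{cor:homotopy} apply to it. The same holds for Gieseker-stable, slope-stable and slope-semistable sheaves.
\item The inclusions of $\fM_\omega(v_i)\cap\fM_{\omega'}(v_i)$ into $\fM_\omega(v_i)$ and $\fM_{\omega'}(v_i)$ commute with the Hecke maps. They induce isomorphisms on the direct limits of homotopy groups, of integral homology groups, and of all test functors.
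\end{enumerate}
\end{theorem}

\begin{proof}
The map $\Amp(X)_\R\to N_1(X)_\R$, $\alpha\mapsto\alpha^{n-1}$, has invertible differential \cite[Cor.~6.5]{GRT}. So its image is open, and the images of rational classes are dense in it. Hence $\omega^{n-1}$ is a positive linear combination of finitely many classes $L^{n-1}$ with $L$ very ample, and we may take these $L$ in $\Gamma_i$ for $i\gg0$.

This has two consequences. First, a subsheaf $G\subset E$ with $\mu_\omega(G)\ge\mu_\omega(E)$ satisfies $\mu_L(G)\ge\mu_L(E)$ for one of these $L$. Grothendieck's lemma then shows that all four stability notions are open, as in \cite[Lem.~2.19]{GRT}. Second, every $\Gamma_i$-stable sheaf is slope-stable with respect to $\omega$.

The Gieseker notions lie between slope-stability and slope-semistability. Moreover, the slope-semistable sheaves in $\fT(v_i)$ lie in $\fA_i$ once $\omega\in\Omega_i$. This proves (1). The intersection of two admissible sequences is admissible, and the maps $\kappa_i$ commute with inclusions. This proves (2).
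\end{proof}

\begin{remark}[Multi-Gieseker stability]
On a threefold, the sheaves in $\fT(v_i)$ that are slope-semistable for some convex combination of the classes $L^2$ with $L\in\Gamma_i$ are bounded \cite[Thms.~6.8 and 6.10]{GRT}. We may include them in $\fA_i$. By \cite[Lem.~3.3]{GRT}, the theorem then also covers every multi-Gieseker stability parameter.
\end{remark}

\begin{remark}[Fixing the first Chern class]\label{rmk:twist}
Choose all $m_i$ divisible by $r$, and put $M_i=m_1+\dots+m_i$ and $v_i'=v_ie^{-M_iH/r}$. Then $v_i'$ has the same rank and first Chern class as $v$. Its discriminant $\Delta=\ch_1^2-2r\ch_2$ is
\[
\Delta(v_i')=\Delta(v)+2M_i\ch_1(v)H+\Bigl(M_i^2+r\sum_{l\le i}m_l^2\Bigr)H^2 .
\]
Twisting preserves slope-stability and slope-semistability. So $\fM_\omega(v_i')\otimes\cO(M_i/r)$ is an admissible sequence, and our results hold for the stacks $\fM_\omega(v_i')$ as well.
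\end{remark}

\section{Computing the limit}

In this section we take $c=1$.

\begin{corollary}[Stable homology]\label{cor:exceptional}
Suppose that $D^b(X)$ has a full exceptional collection $G_1,\dots,G_N$. Then, for every rank and every real ample class $\omega$,
\[
\varinjlim_iH_*(\fM_\omega(v_i),\Z)\cong H_*(BU^N,\Z).
\]
Let $\mathcal U$ be the universal sheaf. For every $k$ and $i\gg0$, the Chern classes of the complexes $R\Hom(G_j,\mathcal U)$ satisfy no polynomial relation in $H^{\le k}(\fM_\omega(v_i),\Z)$.
\end{corollary}

\begin{proof}
By additivity, the functors $R\Hom(G_j,-)$ give an equivalence $K(X\times T)\simeq K(T)^N$ that is natural in $T$. Hence $\Ks(X)\simeq(\Z\times BU)^N$. The Euler form on $K_0(X)\cong\Z^N$ is non-degenerate, so the Chern character is injective and $\Ks(X)_v\simeq BU^N$. This proves the first claim.

The group $H_{\le k}(BU^N,\Z)$ is free of finite rank. So $H_{\le k}(\fM_\omega(v_i),\Z)$ surjects onto it for $i\gg0$, and the dual map is injective. This is the second claim.
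\end{proof}

The corollary applies to Grassmannians \cite{Kapranov}, to smooth projective toric varieties \cite{Kawamata}, and to their products.

\begin{corollary}[Connected components]\label{cor:components}
Let $L$ be an ample line bundle, and let $M_L(v_i)$ be the projective Gieseker moduli space. Then $\varinjlim_i\pi_0M_L(v_i)$ is the set of algebraic equivalence classes in $K_0(X)$ with Chern character $v$. If $X$ is a very general quintic threefold, the number of connected components of $M_L(v_i)$ tends to infinity.
\end{corollary}

\begin{proof}
The moduli stack and the moduli space have the same connected components. So the first claim is Theorem~\ref{thm:main} with $P$ a point.

By Griffiths \cite{Griffiths}, a very general quintic contains lines $\ell_1,\ell_2$ whose difference has infinite order modulo algebraic equivalence. The class $[\cO_{\ell_1}]-[\cO_{\ell_2}]$ has vanishing Chern character in cohomology. Its $\ch_2$ in the rational Chow group is $\ell_1-\ell_2$, so it has infinite order in $\pi_0\Ks(X)$. The direct limit is therefore infinite. It is the increasing union of the images of the finite sets $\pi_0M_L(v_i)$, so their sizes tend to infinity.
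\end{proof}

\section{Wall-crossing at a finite stage}

Finally, we show that in higher dimension a large discriminant does not confine wall-crossing to loci of positive codimension. The examples are extensions of the kind studied by Qin \cite{Qin}.

\begin{proposition}
Let $L_1$ and $L_2$ be ample line bundles on $X$ that are not numerically proportional. There is a line bundle $\xi$ with the following property. For all $m\gg0$, the stack of rank two sheaves with $c_1=c_1(\xi)$ and $c_2=m^2H^2$ that are slope-stable for $L_1$ has an irreducible component containing no sheaf that is slope-semistable for $L_2$.
\end{proposition}

\begin{proof}
The classes $L_1^{n-1}$ and $L_2^{n-1}$ are not proportional \cite[Prop.~6.5]{GT}. So we can choose $\xi$ with $\deg_{L_1}\xi<0<\deg_{L_2}\xi$. For $m\gg0$, let $E$ be the cokernel of a general map $\cO(-2m)\to\xi\oplus\cO(-m)^2$. This map vanishes in codimension three, so $E$ is reflexive by Lemma~\ref{lem:regular}. There are exact sequences
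\[
0\to\xi\to E\to I_Z\to0,\qquad0\to\cO(-2m)\to\cO(-m)^2\to I_Z\to0,
\]
where $Z$ is a complete intersection of codimension two.

Suppose that $G\subset E$ is saturated of rank one, with $\deg_{L_1}G\ge\frac12\deg_{L_1}\xi$. Then $G$ is invertible, and it is not contained in $\xi$ because $\deg_{L_1}\xi<0$. Hence $G\cong\cO(-D)$ for an effective divisor $D$ with $H^0(I_Z(D))\ne0$ and $\deg_{L_1}D\le-\frac12\deg_{L_1}\xi$. Divisors of bounded degree form a bounded family. So for $m\gg0$ the groups $H^0(\cO(D)(-m))$ and $H^1(\cO(D)(-2m))$ vanish for all such $D$. The second sequence then gives $H^0(I_Z(D))=0$, a contradiction. Thus $E$ is slope-stable for $L_1$.

As $n\ge3$, the groups $H^1(\xi^{-1}(-m))$ and $H^2(\xi^{-1}(-2m))$ vanish for $m\gg0$. Hence $\Ext^1(\xi,I_Z)=0$. For any flat deformation of $E$, the relative Quot scheme is therefore smooth over the base at the point $E\to I_Z$ \cite[Prop.~2.2.7]{HL}. So every sheaf near $E$ has a rank one subsheaf with first Chern class $c_1(\xi)$, which destabilises it for $L_2$. Since semistability is open, any irreducible component through $E$ has the required property.
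\end{proof}

\end{document}
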